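\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\ev}{\operatorname{ev}}
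\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CA}{$C^*$-algebra}

\title{Homomorphisms from AH-algebras into non-simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unital AH-algebra and let $A$ be a unital separable exact $\JS$-stable \CA. We prove that two unital homomorphisms $\phi,\psi:C\to A$ are approximately unitarily equivalent if and only if
$$
\phi_\sharp=\psi_\sharp\qquad\text{and}\qquad(\phi\otimes\id_D)^\ddag=(\psi\otimes\id_D)^\ddag
$$
for every separable type I algebra $D$. The first equation refers to lower semicontinuous traces, and the second to the groups $U/CU$ of subquotients. The maps need not be injective or full, and nothing is assumed about the ideals, the real rank or the stable rank of $A$. An equivalent condition is that the two images of each self-adjoint element of $C\otimes D$ are approximately unitarily equivalent. We also show that the endpoints of a trace-preserving homotopy without rotation are approximately unitarily equivalent.
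\end{abstract}

\section{Introduction}

Let $X$ be a compact metric space, let $A$ be a unital \CA, and let $\phi,\psi:C(X)\to A$ be unital homomorphisms. One wants invariants which decide whether there are unitaries $w_n\in A$ with
$$
w_n\phi(f)w_n^*\to\psi(f)\qquad(f\in C(X)).
$$
For matrices it is enough to count eigenvalues. For the Calkin algebra the answer is $K$-homology \cite{BDF}. Lin \cite{Lin} solved the problem for monomorphisms from any unital AH-algebra into a unital simple \CA\ of tracial rank at most one. His invariant consists of the $KL$-class, the map $\phi_\sharp$ on traces, and the map $\phi^\ddag$ on the unitary group modulo closed commutators.

Simple $\JS$-stable targets, where $\JS$ is the Jiang--Su algebra, were treated in increasing generality in \cite{Ma,LN,GLN}. Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW} allow all separable nuclear domains with the UCT. Hua and White \cite{HW} treat ultraproducts of finite factors, and Szab\'o \cite{Sz} has proved the underlying $KK$-uniqueness theorem in general. The classification theorems in these papers concern full maps: the image of every non-zero element generates the target as an ideal.

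Without fullness the spectrum of $\phi$ changes from one quotient of $A$ to another. A single trace may vanish on one part of $X$, be finite on a second and be infinite on a third. Results are known when the tracial or the topological side of the problem is restricted. Kirchberg \cite{Ki1} and Gabe \cite{Ga} classify $\mathcal O_\infty$-stable maps by ideal-related $KK$-theory. Robert \cite{Rob} classifies maps from one-dimensional building blocks with trivial $K_1$ into algebras of stable rank one. Among AH-algebras with no dimension growth, Dadarlat and Gong \cite{DG} treat real rank zero, and Gong, Jiang and Li \cite{GJL} treat algebras whose ideals are generated by projections. As far as we know, these results leave open the case of arbitrary homomorphisms from $C(X)$, with $X$ of high dimension, even into $C([0,1])\otimes\JS$.

We solve the uniqueness problem for every unital AH-algebra $C$ and every unital separable exact $\JS$-stable target $A$. Theorem \ref{main} says that the following are equivalent for unital homomorphisms $\phi,\psi:C\to A$.
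\begin{enumerate}
\item They are approximately unitarily equivalent.
\item They agree on lower semicontinuous traces and, after tensoring with any separable type I algebra $D$, on $U/CU$ of subquotients.
\item For every unital separable type I algebra $D$, the two images of each self-adjoint element of $C\otimes D$ are approximately unitarily equivalent.
\end{enumerate}
So Lin's invariants remain complete when they are taken with coefficients and with respect to ideals. The $KL$-class is not listed, since $K_1$ with coefficients already contains total $K$-theory. When $C=C(X)$ with $X$ a cube, the proof tests only one sequence of unitaries, which does not depend on $A$, $\phi$ or $\psi$.

Here is the plan. The trace condition matches $\phi$ with $\psi$ up to an error which is infinitesimal \emph{near each point of $X$}. Such errors form local versions of the trace-kernel ideal of \cite{MS,Sc}. Pairing the error with the Bott class along the diagonal gives an element in the $K$-theory of a section algebra over a triangulated torus. Ideal-related $K$-theory determines this element up to a cohomology class with coefficients in rank functions. The main technical result, Theorem \ref{detect}, detects that class by finitely many determinants. Its Hahn--Banach argument extends the one of Cuntz and Pedersen \cite{CP} from traces to trace-valued cycles. Finally we return from the torus to $X$ by means of Voiculescu's almost commuting unitaries. This last step is a finite dimensional form of the Dirac and dual Dirac method \cite{Ka}, and it takes the place of the stable uniqueness theorem.

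We do not determine the range of the invariant. For simple targets the papers cited above show that most coefficient algebras are redundant, and we do not reprove this.

Section 2 fixes notation and defines the invariant. Section 3 proves Theorem \ref{detect}. Section 4 contains the matching of traces and the return from the torus. Section 5 proves the main results, and Section 6 applies them to homotopies and isomorphisms.

\section{Preliminaries}

\begin{NN}\label{not}
Ideals are closed and two-sided, $\K$ denotes the compact operators, $SE=C_0((0,1),E)$, and $\tilde E$ is $E$ with a unit adjoined. We write $\her(b)$ for the hereditary subalgebra generated by $b\ge0$. A map and its amplifications have the same name. A unital AH-algebra is a unital inductive limit of algebras $PM_r(C(Y))P$ with $Y$ a finite CW complex.

Fix a free ultrafilter $\om$. Limits in $n$ are taken along $\om$, and $E_\om$ is the norm ultrapower. By \emph{saturation} we mean Kirchberg's $\ep$-test \cite{Ki2}: countably many norm conditions on bounded variables in $E_\om$ hold exactly if they can be satisfied approximately. If $E$ is stable, then $K_*$ commutes with products of copies of $E$ \cite[Section 2.7]{WY}. Passing to the limit over the sets in $\om$ gives
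\begin{equation}\label{Kprod}
K_*(E_\om)\cong\textstyle\prod_\om K_*(E),
\end{equation}
where the right side is the algebraic ultrapower.
\end{NN}

\begin{NN}
A \emph{trace} on $E$ is a lower semicontinuous trace $E_+\to[0,\infty]$. Traces with values in $\{0,\infty\}$ correspond to ideals. Let $T(E)$ be the cone of traces which are finite on the Pedersen ideal $\Ped(E)$. Traces are extended to matrices without normalization. We put $\hat h(\tau)=\tau(h)$ and $d_\tau(b)=\sup_m\tau(|b|^{1/m})$.

We use the following properties of $\Ped(E)$ \cite[5.6]{Pe}. It is preserved by homomorphisms and by multipliers. It contains the hereditary subalgebra generated by any finite number of its elements. For $b\in\Ped(E)$ there is $a\in\Ped(E)_+$ with $d_\tau(b)\le\tau(a)$ for all $\tau$.
\end{NN}

\begin{NN}\label{Zfacts}
Let $E$ be separable and $\JS$-stable. The following facts are known.

(Z1) Ideals, quotients and hereditary subalgebras of $E$ are $\JS$-stable. There are isomorphisms $\kappa:E\otimes\JS\to E$ such that $b\mapsto\kappa(b\otimes1)$ is approximately inner and is as close as we like to the identity on a given finite set \cite{TW}. For $\tau\in T(E)$ one has $\tau\circ\kappa=\tau\otimes{\rm tr}$.

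(Z2) The Cuntz semigroup of $E$ is almost unperforated \cite{Ro}. Hence $a\precsim b$ whenever there is $\gamma<1$ with $\lambda[a]\le\gamma\lambda[b]$ for all functionals $\lambda$ on it \cite{ERS}. If $E$ is exact, the functionals are the $d_\tau$ \cite{Ha,BK,ERS}.

(Z3) If $E$ is unital, then full projections in $M_k(E)$ with the same $K_0$-class are equivalent, and every class in $K_1(E)$ contains a unitary of $E$ \cite{Ji}.

(Z4) For arbitrary $E$, every class in $K_1(E)$ contains a unitary of $1+E$. If $e\in1_l+M_k(E)$ is a projection with $[e]=[1_l]$, then $e\oplus1$ is equivalent to $1_l\oplus1$ in $M_{k+1}(\tilde E)$. To see this, apply (Z3) to $\tilde E\otimes\JS$, multiply the resulting unitary or partial isometry by the adjoint of its image over $\JS$, and apply $\kappa$.

(Z5) Let $E$ be unital and let $\D$ be the commutant in $E_\om$ of a separable $C^*$-subalgebra. Then $\JS$ embeds unitally into the commutant in $\D$ of any separable subalgebra. So every separable subalgebra of $\D$ lies in a separable unital $\JS$-stable one \cite{TW}. Therefore (Z3), and comparison by functionals as in (Z2), hold in $\D$.
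\end{NN}

\begin{df}\label{CU}
Let $U(E)$ be the group of unitaries in $1+M_\infty(\Ped(E))$. If
$$
u=\exp(2\pi ih_1)\cdots\exp(2\pi ih_m),\qquad h_j\in M_\infty(\Ped(E))_{sa},
$$
we call the function $\sum_j\hat h_j$ on $T(E)$ a \emph{determinant} of $u$. It is the de la Harpe--Skandalis determinant \cite{HS} of the corresponding path. The unitary $u$ has a determinant exactly when $[u]=0$ in $K_1(E)$. Two determinants of $u$ differ by the function $\hat y$ associated with some $y\in K_0(E)$.

Let $CU(E)$ consist of those $u$ for which there is $a\in\Ped(E)_+$ with the following property: for every $\dt>0$, $u$ has a determinant $\Delta$ with $|\Delta|\le\dt\hat a$.
\end{df}

This is a normal subgroup, and the next lemma shows that $U(E)/CU(E)$ is abelian. For unital $E$ the quotient is the Hausdorffized algebraic $K_1$-group of Thomsen \cite{Th}. In the non-unital case one must use determinants rather than norm closures in order to see unbounded traces. Gabe and Miller \cite{GM} develop a functor for this purpose; the elementary version above is all that we need.

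\begin{lem}\label{conj}
Let $u,v\in U(E)$ and let $w,w_n$ be unitary multipliers of $M_k(E)$, with $k$ large. Then $0$ is a determinant of $wuw^*u^*$. If $w_nuw_n^*\to v$, then $vu^*\in CU(E)$.
\end{lem}

\begin{proof}
The Whitehead path $W_t$ from $1$ to $w\oplus w^*$ has entries in the span of $1,w,w^*$. So $W_t(u\oplus1)W_t^*-1$ stays in a hereditary subalgebra contained in the Pedersen ideal. By the trace property this path has determinant zero.

Next, $v=\exp(2\pi ih_n)w_nuw_n^*$ with $\|h_n\|\to0$ and $d_\tau(h_n)\le d_\tau(u-1)+d_\tau(v-1)$. Hence $|\hat h_n|\le\|h_n\|\hat a$ for a fixed $a\in\Ped(E)_+$.
\end{proof}

\begin{df}\label{inv}
Let $\phi,\psi:C\to A$ be homomorphisms. We write $\phi_\sharp=\psi_\sharp$ if $\tau\circ\phi=\tau\circ\psi$ for all traces $\tau$ on $A$.

Let $D$ be nuclear. Consider ideals $N_1\subset M_1$ of $C\otimes D$ and $N_2\subset M_2$ of $A\otimes D$ such that both $\phi\otimes\id$ and $\psi\otimes\id$ map $M_1$ into $M_2$ and $N_1$ into $N_2$. We write $(\phi\otimes\id_D)^\ddag=(\psi\otimes\id_D)^\ddag$ if, for all such ideals, the two induced maps
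$$
U(M_1/N_1)/CU(M_1/N_1)\to U(M_2/N_2)/CU(M_2/N_2)
$$
are equal.
\end{df}

\section{Small elements over a triangulated torus}

\begin{NN}\label{JQ}
Let $E$ be separable, stable, exact and $\JS$-stable, and let $x\in E_+$ be full. Put
$$
T=\{\tau\in T(E):d_\tau(x)\le1\},\qquad \rk b=\sup_{\tau\in T}d_\tau(b).
$$
The function $\rk$ is subadditive and is finite on $\Ped(E)$. The set $T$ is convex, and compact for pointwise convergence on $\Ped(E)$. By (Z2), $\rk b<1$ implies $|b|\precsim x$.

Let $I=E_\om$. Let $J\subset I$ be the set of elements with a representative $(b_n)$ such that $\rk b_n\to0$. A diagonal argument shows that $J$ is closed, and it is an ideal in $M(E)_\om$. Put $Q=I/J$.

Let $\A$ be the space of functions $\hat h$ on $T$, for $h\in\Ped(E)_{sa}$, with the supremum norm. Let $\V$ be the space of \emph{all} sequences in $\A$, bounded or not, modulo those which tend to zero in norm. These constructions are natural for homomorphisms $E\to E'$ which pull $T'$ back into $T$.
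\end{NN}

\begin{lem}\label{KQ}
{\rm(1)} $K_1(Q)=0$, and there is a natural isomorphism $K_0(Q)\cong\V$. It takes the image of $(y_n)\in K_0(I)$ to $(\hat y_n)$.

{\rm(2)} Let $H=\her(a)$ with $a\in\Ped(E)_+$, and let $\Delta\in\A$. Let $\gamma$ be a piecewise smooth path of unitaries in $1+M_l(H_\om)$ from $1$ to an element of $1+M_l(J)$. Suppose that, for every sequence $\tau_n\in T$, the determinant of $\gamma$ for the bounded trace $\lim\tau_n$ on $H_\om$ is $\lim\Delta(\tau_n)$. Then the loop defined by $\gamma$ over $Q$ has class $(\Delta,\Delta,\dots)\in\V$.
\end{lem}

\begin{proof}
We first construct almost projections. Let $e\in\JS$ be a positive contraction whose spectral measure is Lebesgue measure on $[0,1]$. For $0<\eta<1$ put $g(s,t)=\min\{1,(s-t)_+/\eta\}$. For $b\in\Ped(E)_+$ let
$$
h=\kappa\big(g(b\otimes1,1\otimes e)\big)\in\Ped(E).
$$
Then $\rk h\le\rk b$ and $\rk(h-h^2)\le\eta\rk b$. If $\|b\|\le1$, then $\|\hat h-\hat b\|\le\eta\rk b$. If $bc=2c$ for a positive element $c$, then $h$ acts as a unit on $\kappa(c\otimes1)$.

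Recall that $\kappa(\,\cdot\otimes1)$ may be taken close to the identity on any finite set. It follows that every separable subset of $Q$ lies in a corner $PQP$, for a projection $P\in Q$. If the subset comes from $H_\om$, then $P$ can be represented by a sequence of bounded rank. In particular $K_0(Q)$ is generated by projections.

By functional calculus, every projection $P\in M_k(Q)$ is represented by positive contractions $h_n\in M_k(\Ped(E))$ with $\rk(h_n-h_n^2)\to0$. The numbers $\tau(h_n)$, $d_\tau(h_n)$ and $d_\tau((h_n-\frac12)_+)$ then differ by $o(1)$, uniformly on $T$. If $(h_n')$ represents an equivalent projection in the same way, lifting the partial isometry gives $d_\tau((h_n-\frac12)_+)\le d_\tau(h_n')+o(1)$. By symmetry, $\hat P=(\hat h_n)\in\V$ depends only on the equivalence class of $P$. This defines a natural homomorphism $K_0(Q)\to\V$. It is onto by the construction above, because $E$ is stable and so $\A$ is generated as a group by the $\hat b$ with $0\le b\le1$.

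Suppose that $\hat P=\hat P'$. Choose $\eta_n>0$ tending to zero with $d_\tau(h_n)\le d_\tau(h_n')+\eta_n$ on $T$. Let $x_n=\kappa(x\otimes z_n)$, where $z_n\in\JS_+$ has rank $2\eta_n$. Then for every trace $\tau$,
$$
d_\tau(h_n)\le\frac{\rk h_n'+\eta_n}{\rk h_n'+2\eta_n}\,d_\tau(h_n'\oplus x_n).
$$
(If $d_\tau(x)=\infty$, the right side is infinite.) So $h_n\precsim h_n'\oplus x_n$, and $P$ is equivalent to a projection $P''\le P'$. The projection $P'-P''$ has zero image in $\V$, so it is represented by a sequence in $J$. Thus $P\sim P'$, which proves injectivity.

A class in $K_0(I)$ is given by projections $e_n\in1_l+M_k(\Ped(E))$. After perturbing $e_n$ we can choose almost projections $h_n$ acting as units on the entries of $e_n-1_l$. The image of the class in $K_0(Q)$ is $[(h_ne_n)]-l[(h_n)]$, and $\tau(h_ne_n)-l\tau(h_n)=\tau(e_n-1_l)$. This is the formula in (1).

To prove $K_1(Q)=0$ we show that $K_1(J)\to K_1(I)$ is onto and $K_0(J)\to K_0(I)$ is injective. Any finite subset of $J$ lies in $\prod_\om H_n$, where $H_n=\her(b_n)$ and $\rk b_n\to0$. By adding $x_n$ to $b_n$ we make each $H_n$ full in $E$, so that $K_*(H_n)=K_*(E)$. Note that $\prod_\om H_n\subset J$. Both assertions now follow from (\ref{Kprod}) and from (Z4) applied to $H_n$, because the matrix sizes in (Z4) do not depend on $n$.

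In (2) the loop lies over a corner $PQP$ with $P$ of bounded rank. So its class is represented by a bounded sequence $f_n\in\A$. A sequence $\tau_n\in T$ defines a bounded trace on $PQP$, by evaluation on representatives of bounded rank. The value of this trace on the class of a loop is the determinant of the loop \cite{HS}. Hence $\lim f_n(\tau_n)=\lim\Delta(\tau_n)$ for all choices of $\tau_n$. This means that $\|f_n-\Delta\|\to0$.
\end{proof}

\begin{NN}\label{chains}
Let $d$ be even, let $Y=\R^d/\Z^d$ be the flat torus, and let $X=[\frac14,\frac34]^d\subset Y$. Fix $0<\ep<1/100$ and a triangulation of $Y$ by oriented closed simplices of diameter at most $\ep$. For a subcomplex $Z$ put
$$
U_Z=\{x\in X:\dist(x,Z)<\ep\}.
$$

Let $k$ be odd. For a choice of signs $s_\rho$ on the $k$-simplices and a set $\Sigma$ of $(k-1)$-simplices, consider the cone of real $k$-chains
\begin{equation}\label{cone}
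\{w:\ s_\rho w_\rho\ge0\text{ for all }\rho,\quad(\partial w)_\sigma=0\text{ for all }\sigma\in\Sigma\}.
\end{equation}
It is a rational polyhedral cone, so it is generated by finitely many non-zero integer chains. Let $\Lambda$ be a finite set made up of such generators for all these cones and all odd $k$. For $z\in\Lambda$, let $|z|$ and $|\partial z|$ be the subcomplexes supporting $z$ and $\partial z$.

Let $W_z$ be $|z|$ with $|\partial z|\times[0,1)$ attached along $|\partial z|\times\{0\}$. The chain $z$ is a top-dimensional cycle of the pair $(|z|,|\partial z|)$. The Chern character is a rational isomorphism, so there are an integer $m_z\ge1$ and a class in $K^1(C_0(W_z))$ whose restriction to each open $k$-simplex $\rho^\circ$ is $m_zz_\rho$ times the generator. Represent this class by an extension. The Connes--Higson construction \cite{CH} gives an asymptotic morphism $\mu^z_t:SC_0(W_z)\to\K$ which has degree $m_zz_\rho$ on $SC_0(\rho^\circ)$. Put
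$$
\hat D_z=\{(f,g)\in SC_0(W_z)\oplus C_b([1,\infty),\K):\ \lim_{t\to\infty}\|g(t)-\mu_t^z(f)\|=0\}.
$$
We call $f$ the symbol of $(f,g)$. Let $D_z$ be the ideal of elements whose symbol lies in $SC_0(|z|\setminus|\partial z|)$. Both symbol maps are onto, with contractible kernel $C_0([1,\infty),\K)$. Evaluation of $g$ at $t=1$ is a homomorphism $\ev_z:D_z\to\K$.
\end{NN}

\begin{NN}\label{systems}
A \emph{system} $\mathbf F$ consists of \CA s $F_\sigma$ and $F_z$, for simplices $\sigma$ and for $z\in\Lambda$, together with compatible homomorphisms
$$
F_\sigma\to F_\rho\quad(\sigma\subset\rho),\qquad F_\sigma\to F_z\quad(\sigma\subset|z|).
$$
The second map is required to vanish when $\sigma\subset|\partial z|$. Let $\Gamma(\mathbf F)$ be the algebra of families $f_\sigma\in C(\sigma,F_\sigma)$ such that $f_\rho|_\sigma$ is the image of $f_\sigma$ whenever $\sigma\subset\rho$. Restriction gives maps $\Gamma(\mathbf F)\to C_0(|z|\setminus|\partial z|)\otimes F_z$. Let
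$$
\Theta(\mathbf F)\subset S\Gamma(\mathbf F)\oplus\bigoplus_{z\in\Lambda}D_z\otimes F_z
$$
consist of those $(f,(g_z))$ for which the symbol of each $g_z$ is the restriction of $f$. There are homomorphisms $\ev_z:\Theta(\mathbf F)\to\K\otimes F_z$.

The map $\Theta(\mathbf F)\to S\Gamma(\mathbf F)$ is onto with contractible kernel, so it is an isomorphism on $K$-theory. The skeleta of $Y$ filter $\Gamma(\mathbf F)$, with layers $\bigoplus_\sigma C_0(\sigma^\circ)\otimes F_\sigma$. It follows that $\Gamma$ and $\Theta$ are exact functors.

Suppose that an algebra $F$ has ideals $F_U$, increasing with the open set $U\subset X$. It gives the system
\begin{equation}\label{idealsys}
F_\sigma=F_{U_\sigma},\qquad F_z=F_{U_{|z|}}/F_{U_{|\partial z|}}.
\end{equation}
Let $\bC$ be the system given by the ideals $C_0(U)$ of $C(X)$.

Now let $A$ be separable, exact and $\JS$-stable, and let $\pi:C(X)\to A\otimes\K$ be a homomorphism. Let $E_U$ be the ideal generated by $\pi(C_0(U))$, and let $\bE$ be the associated system. Let $x_U$ be the image under $\pi$ of a strictly positive element of $C_0(U)$. Applying \ref{JQ} to $(E_U,x_U)$ gives an ideal $J_U$. Apply \ref{JQ} also to $E_\sigma$ with $x_\sigma=x_{U_\sigma}$, and to $E_z$ with $x_z$ the image of $x_{U_{|z|}}$. This gives an exact sequence of systems
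$$
0\to\bJ\to\bI\to\bQ\to0,
$$
as well as $T_\sigma,\A_\sigma,\V_\sigma$ and $T_z,\A_z,\V_z$.
\end{NN}

\begin{lem}\label{subq}
There is a separable type I algebra $D$ such that, for each system $\mathbf F$ of the form {\rm(\ref{idealsys})}, one has $\Theta(\mathbf F)=M/N$ for ideals $N\subset M$ of $F\otimes D$. The ideals and the identification are natural for homomorphisms which respect the $F_U$.
\end{lem}

\begin{proof}
Let $\hat Y$ be $Y$ with a separate cylinder $|\partial z|\times[0,1)$ attached for each $z$. Let $D$ consist of those $(f,(g_z))\in SC_0(\hat Y)\oplus\bigoplus_z\hat D_z$ for which $g_z$ has symbol $f|_{W_z}$. Elements of $F\otimes D$ have the same description, with values in $F$.

Define $M$ by three conditions: $f$ has values in $F_{U_\sigma}$ over each $\sigma$; it has values in $F_{U_{|\partial z|}}$ over the cylinder of $z$; and $g_z\in\hat D_z\otimes F_{U_{|z|}}$. Restrict $f$ to $Y$ and reduce $g_z$ modulo $F_{U_{|\partial z|}}$. This defines a homomorphism $M\to\Theta(\mathbf F)$. It is onto, since one can extend $f$ linearly over the cylinders and then lift each $g_z$ with the required symbol. Its kernel $N$ is given by $f|_Y=0$ and $g_z\in\hat D_z\otimes F_{U_{|\partial z|}}$, and so it is an ideal of $F\otimes D$.
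\end{proof}

The maps $\A_\sigma\to\A_\rho$ give a simplicial coboundary $\partial^*$. For a $k$-cochain $f\in\bigoplus_{\dim\rho=k}\A_\rho$ and a $k$-chain $z\in\Lambda$, put $z\cdot f=\sum_\rho z_\rho f_\rho\in\A_z$. Cochains carry the maximum norm.

\begin{lem}\label{HB}
If $k$ is odd and $f$ is a $k$-cochain, then
$$
\inf_g\|f-\partial^*g\|\le\max\{\|z\cdot f\|:z\in\Lambda,\ \dim z=k\}.
$$
\end{lem}

\begin{proof}
By the Hahn--Banach theorem it suffices to estimate $\sum_\rho\ell_\rho(f_\rho)$, where $(\ell_\rho)$ annihilates coboundaries and $\sum_\rho\|\ell_\rho\|\le1$. By the bipolar theorem, the unit ball of $\A_\rho^*$ is the convex hull of $T_\rho\cup-T_\rho$. So $\ell_\rho=\tau_\rho^+-\tau_\rho^-$ with $\tau^\pm_\rho\in T(E_\rho)$ and
$$
\sum_\rho\big(d_{\tau_\rho^+}(x_\rho)+d_{\tau_\rho^-}(x_\rho)\big)\le1.
$$

For each simplex $\sigma$, let $c_\sigma$ be the central support of $E_\sigma$ in $(A\otimes\K)^{**}$. Extend $\tau_\rho^\pm$ to a normal semifinite trace supported under $c_\rho$. Let $\theta$ be the sum of these finitely many traces, and work under its support. By the Radon--Nikodym theorem, $\ell_\rho=\theta(w_\rho\,\cdot)$ for a bounded self-adjoint central element $w_\rho$ with $\theta(|w_\rho|\,\cdot)\le\tau_\rho^++\tau_\rho^-$. Since $(\ell_\rho)$ annihilates coboundaries, $\theta((\partial w)_\sigma\,\cdot)$ vanishes on $\Ped(E_\sigma)$ for every $(k-1)$-simplex $\sigma$. By normality, $(\partial w)_\sigma c_\sigma=0$.

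Partition the centre according to the signs of the $w_\rho$ and the values of the $c_\sigma$. On each piece the chain $w$ takes values in one cone (\ref{cone}), with $\Sigma=\{\sigma:c_\sigma=1\}$. Express $w$ in the generators of that cone, with non-negative Borel coefficients. Summing over the pieces gives positive central elements $a_z$ such that
$$
w_\rho=\sum_za_zz_\rho,\qquad|w_\rho|=\sum_za_z|z_\rho|,\qquad a_zc_\sigma=0\ \text{ if }(\partial z)_\sigma\ne0.
$$
The trace $\tau_z=\theta(a_z\,\cdot)$ vanishes on $E_{U_{|\partial z|}}$, so it defines a trace on $E_z$. The set $U_{|z|}$ is the union of the $U_\rho$ with $z_\rho\ne0$, and the $z_\rho$ are integers. Therefore
$$
\sum_zd_{\tau_z}(x_z)\le\sum_\rho\sum_z|z_\rho|\,d_{\tau_z}(x_\rho)\le1.
$$
It follows that $\big|\sum_\rho\ell_\rho(f_\rho)\big|=\big|\sum_z(z\cdot f)(\tau_z)\big|\le\max_z\|z\cdot f\|$.
\end{proof}

\begin{thm}\label{detect}
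{\rm(1)} The natural map $K_0(\Theta(\bI))\to\prod_\om K_0(\Theta(\bE))$ is an isomorphism, compatible with the maps $\ev_z$.

{\rm(2)} The map $(\ev_z)_{z\in\Lambda}:K_0(\Theta(\bQ))\to\bigoplus_{z\in\Lambda}\V_z$ is injective.
\end{thm}

\begin{proof}
(1) The algebra $\Theta(\mathbf F)$ is built from nuclear algebras tensored with the $F_\sigma$ and $F_z$, by finitely many pullbacks along surjections. Ultrapowers commute with such pullbacks. So there is a homomorphism $\Theta(\bI)\to\Theta(\bE)_\om$ which respects the filtrations and the $\ev_z$. On contractible layers both $K$-groups vanish. On the layers $SC_0(\sigma^\circ)\otimes I_\sigma$ the induced map to the ultrapower of $K$-groups is an isomorphism, by (\ref{Kprod}) and Bott periodicity. Now apply the five lemma.

(2) Let $c$ be in the kernel, and regard it as an element of $K_0(S\Gamma(\bQ))$. We prove by induction on $k$ that its restriction to the skeleton $Y^k$ vanishes. Suppose that it vanishes over $Y^{k-1}$. Then its restriction to $Y^k$ is the image of some
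$$
f\in\bigoplus_{\dim\rho=k}K_0(SC_0(\rho^\circ)\otimes Q_\rho).
$$
By Lemma \ref{KQ}, this group is zero for even $k$ and is $\bigoplus_\rho\V_\rho$ for odd $k$.

Let $k$ be odd and let $z\in\Lambda$ be a $k$-chain. On $K_0$, the map $\ev_z$ is restriction to $|z|\subset Y^k$ followed by the map induced by $\mu^z$. Hence
$$
0=\ev_z(c)=m_z\,z\cdot f\quad\text{in }\V_z.
$$
So $z\cdot f=0$ for all such $z$. Apply Lemma \ref{HB} to each term of a sequence representing $f$. This gives $g\in\bigoplus_{\dim\sigma=k-1}\V_\sigma$ with $f=\partial^*g$. (The terms of $g$ need not be bounded, which is why unbounded sequences were allowed in $\V$.) The cochain $g$ is a $K_1$-class over the open $(k-1)$-simplices. The boundary map of the pair $(Y^k,Y^{k-1})$ takes its image over $Y^{k-1}$ to $\pm\partial^*g$. By exactness, the image of $f$ over $Y^k$ is zero.
\end{proof}

\section{Preparation for the proof}

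\begin{NN}\label{setting}
Let $X$ and $A$ be as in \ref{chains} and \ref{systems}. Let $\phi,\psi:C(X)\to A\otimes\K$ be homomorphisms with orthogonal ranges and with $\phi_\sharp=\psi_\sharp$. Following Connes' two by two matrix trick, put
$$
\pi=\phi+\psi,\qquad B=\pi(1)(A\otimes\K)\pi(1),\qquad\D=B_\om\cap\pi(C(X))'.
$$
The projections $p=\phi(1)$ and $q=\psi(1)$ lie in $\D$ and have sum $1$. Our aim is to show that they are equivalent in $\D$. Let
$$
\D_0=\{b\in\D:\pi(C_0(U))b\subset J_U\text{ for every open }U\subset X\}.
$$
This is an ideal of $\D$, and it does not depend on $\ep$.
\end{NN}

\begin{lem}\label{ranks}
The projections $p$ and $q$ are full in $\D$, and $\lambda[p]=\lambda[q]$ for every functional $\lambda$ on the Cuntz semigroup of $\D$.
\end{lem}

\begin{proof}
For $m\ge2$ we define a continuous family of isometries $V_m(t):\ell^2(\Z/m)\to\ell^2(\Z)$, $t\in\R$. Write $t=j+s$ with $j\in\Z$ and $0\le s<1$. Send the basis vector of the class of $i$ to $\dt_i$ for $j<i<j+m$. Send that of $j$ to $\cos(\pi s/2)\dt_j+\sin(\pi s/2)\dt_{j+m}$. The range lies in the span of the $\dt_i$ with $t-1<i<t+m$, and it contains $\dt_i$ when $t<i\le t+m-1$.

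Let $\eta>0$, and for $x\in X$ put
$$
V(x)=\bigotimes_{k=1}^dV_m(x_k/\eta),\qquad V'(x)=\bigotimes_{k=1}^dV_{m+4}(x_k/\eta-2).
$$
Only finitely many sites $i\in\Z^d$ occur. For each of them there is $g_i\in C(X)$ with $0\le g_i\le1$ such that $g_i=1$ on the support of the $i$-th row of $V$, and $\dt_i$ lies in the range of $V'(x)$ whenever $g_i(x)\ne0$.

By (Z2), $m[\phi(g_i)]\le(m+1)[\psi(g_i)]$. So there are contractions $b_i\in M_{m+1,m}(B)$ such that $b_ib_i^*\in\her(\psi(g_i)\otimes1_{m+1})$ and $b_i^*b_i=f(\phi(g_i))\otimes1_m$, where $f$ vanishes near $0$ and $f(1)=1$. Put
$$
W=(\psi(V')^*\otimes1_{m+1})\,{\rm diag}(b_i)\,(\phi(V)\otimes1_m).
$$
Then $W^*W$ is the sum of $m^{d+1}$ copies of $p$, and $WW^*$ lies under $(m+1)(m+4)^d$ copies of $q$.

The maps $V$ and $V'$ intertwine the coordinate $x_k$ with the diagonal operator $(\eta i_k)_i$ up to an error of at most $(m+4)\eta$. The matrix ${\rm diag}(b_i)$ commutes with that diagonal operator. So $\|[W,\pi(x_k)]\|\le2(m+4)\eta$. Let $\eta\to0$ with $m$ fixed. By saturation,
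$$
m^{d+1}[p]\le(m+1)(m+4)^d[q]
$$
in the Cuntz semigroup of $\D$. The same holds with $p$ and $q$ interchanged. Both assertions follow, the second by letting $m\to\infty$.
\end{proof}

\begin{lem}\label{match}
There is a skew-adjoint $k\in\D$ such that $e^kpe^{-k}-q\in\D_0$.
\end{lem}

\begin{proof}
Let $\dt>0$. Choose a unital copy of $\JS$ in $\D$ commuting with $p$. In it choose positive contractions with $e_1e_0=e_0$ and $e_2e_1=e_1$, such that $e_0$ has rank greater than $1-\dt$ and $e_2$ has rank $\gamma<1$. Lemma \ref{ranks} gives $\lambda[pe_2]\le\gamma\lambda[q]$ for all $\lambda$, so $pe_2\precsim q$. Hence there is $a\in q\D p$ with $a^*a=pe_1$.

The element $p-a^*a$ is orthogonal to $pe_0$. The element $q-aa^*$ is orthogonal to $ae_0a^*$, which is equivalent to $pe_0$. If $\lambda[p]$ is finite, then $\lambda[pe_0]\ge(1-\dt)\lambda[p]$, and so
$$
\lambda[1-a^*a-aa^*]\le\dt\lambda[1].
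$$
If $\lambda[p]$ is infinite this holds trivially. Thus $N[1-a^*a-aa^*]\le[1]$ whenever $N\dt<1$.

By saturation there is a single contraction $a\in q\D p$ with the following property. Put $b=1-a^*a-aa^*$. For each $N$ there is a row $y\in M_{1,N}(\D)$ with $y^*y=b\otimes1_N$.

Let $0\le f\in C_0(U)$. The row $\pi(f)^{1/2}y$ has a representative of rank at most that of $x_U$. It follows that $\pi(f)b$ is a norm limit of elements represented by sequences in $E_U$ with $\rk\le1/N$. As $N$ is arbitrary, $\pi(f)b\in J_U$, and so $b\in\D_0$. Thus $a$ is a partial isometry from $p$ to $q$ modulo $\D_0$. Take $k=\frac\pi2(a-a^*)$.
\end{proof}

\begin{NN}\label{bott}
Let $\Omega=\{(x,y)\in X\times Y:\dist(x,y)<\ep\}$. Then $C_0(\Omega)\subset\Gamma(\bC)$. Let $\beta\in K_0(C_0(\Omega))$ be the pullback, under $(x,y)\mapsto x-y$, of the Bott generator of the $\ep$-ball in $\R^d$. Fix a unitary
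$$
u_\ep\in U(\Theta(\bC))
$$
whose class corresponds to $\beta$ under $K_1(\Theta(\bC))\cong K_1(S\Gamma(\bC))\cong K_0(\Gamma(\bC))$.

The formula $f\otimes b\mapsto\pi(f)b$ defines a map of systems $\bC\otimes\D_0\to\bJ$. So each $\alpha\in K_0(\D_0)$ has a product $\beta\times\alpha\in K_0(\Gamma(\bJ))$.
\end{NN}

\begin{lem}\label{quant}
Let $\alpha\in K_0(\D_0)$. If $\beta\times\alpha=0$ in $K_0(\Gamma(\bJ))$ for every $\ep$, then the image of $\alpha$ in $K_0(\D)$ is zero.
\end{lem}

\begin{proof}
Write $\alpha=[r]-[s]$, where $s\in M_N(\C)$ is a diagonal projection and $r\in s+M_N(\D_0)$ is a projection. Let $\D_1\subset\D_0$ be generated by the entries of $r-s$. Below, $f$ is any real $1$-Lipschitz function on $Y$, and $\pi(f)$ means $\pi(f|_X)$. We write $O(\ep)$ for an operator of norm at most $\ep$ times a constant depending only on $d$.

We shall find an integer $c$, depending only on $d$, and for each $\ep$ a unitary $U'\in M_{N+2c}(B_\om)$ such that
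\begin{equation}\label{goal}
U'(r\oplus1_c\oplus0_c)U'^*=s\oplus1_c\oplus0_c,\qquad[U',\pi(f)]=O(\ep).
\end{equation}
By saturation such a unitary then exists over $\D$, which proves the lemma.

\emph{Step 1: almost commuting matrices.} Choose a separable subalgebra $\Gamma_1\subset\Gamma(\bJ)$ which contains the image of $C_0(\Omega)\otimes\D_1$ and in which $\beta\times\alpha$ already vanishes. Let $(y_v)$ be a maximal $\ep$-separated subset of $Y$. Choose $0\le g_v\in C_0(B(y_v,\ep))$ with $\sum_vg_v^2=1$.

For any sequence $j_n\to\infty$, the clock and shift matrices \cite{Vo} define a unital homomorphism $C(\T^2)\to\prod_\om M_{j_n}$. It induces Haar measure on $\T^2$, and it sends the Bott class to a class of rank $\pm1$ \cite{Lo}. Take the tensor product of $d/2$ copies. Then add the evaluation at each $y_v$, acting on a new unit vector $e_v$. This gives a unital homomorphism
$$
\mu:C(Y)\to\mathcal M=\textstyle\prod_\om M_{k_n}.
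$$
Changing the sign of $\beta$ if necessary, we assume that the Bott class of a small ball is sent to rank $+1$.

We work in $\mathcal R=\prod_\om M(A\otimes\K\otimes M_{k_n})$ and with rectangular matrices of the corresponding sizes. The algebra $\mathcal R$ contains commuting copies of $(A\otimes\K)_\om$ and $\mathcal M$. Since $\K\otimes M_{k_n}\cong\K$, the ideals $J_U$ can also be formed in $\mathcal R$; call them $J_U'$. Passing from $b_n$ to $b_n\otimes1_{k_n}$ multiplies the rank by $k_n$. We let $j_n$ tend to infinity so slowly that the values on $\sigma$ of all sections in $\Gamma_1$ lie in $J'_{U_\sigma}$, for each $\sigma$. This is possible because $\Gamma_1$ is separable.

\emph{Step 2: a stable equivalence.} Let $H$ be the hereditary subalgebra of $C(X)\otimes\mathcal M$ generated by $(\id\otimes\mu)(C_0(\Omega))$. It is full, since $\mu$ induces Haar measure. As $X$ is contractible, $K_0(H)\cong K_0(\mathcal M)$, and classes are determined by their rank. The column $\xi=\sum_vg_v|_X\otimes e_v$ has $\xi^*\xi=1$ and $\xi\xi^*\in H$. Therefore
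\begin{equation}\label{index}
(\id\otimes\mu)_*\beta=[\xi\xi^*]\quad\text{in }K_0(H).
\end{equation}
Let $\Xi=\sum_v\pi(g_v)\otimes e_v$. Then $\Xi^*\Xi=\pi(1)$ and $\mu(f)\Xi-\Xi\pi(f)=O(\ep)$.

Let $R_1$ and $R_2$ be the images in $\mathcal R$ of $H\otimes_{\max}\D_1$ and of $\Gamma_1$, using $\pi$ on $C(X)$ and $\mu$ on $C(Y)$. Both contain the image $R_0$ of $C_0(\Omega)\otimes\D_1$. The algebra $R_2$ commutes with $\mu(f)$. A matrix $b$ over $R_1$ commutes with $\pi(f)$ and satisfies $\|(\mu(f)-\pi(f))b\|\le\ep\|b\|$, because $|f(x)-f(y)|\le\ep$ on $\Omega$. The same holds for $b^*$, so $\|[\mu(f),b]\|\le2\ep\|b\|$.

Represent the image of $\beta\times\alpha$ in $K_0(R_0)$ by a projection over $\tilde R_0$. Over $\tilde R_2$ it is stably equivalent to its scalar part. Over $\tilde R_1$, by (\ref{index}), it is stably equivalent to $s+\Xi(r-s)\Xi^*$, after scalar projections are added. Hence there are an integer $L\ge N$, a diagonal scalar projection $S\in M_L$ with upper left corner $s$, and unitaries $U_i\in1+M_L(R_i)$ such that $U=U_2U_1$ satisfies
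\begin{equation}\label{stable}
U\big(S+\hat\Xi(r-s)\hat\Xi^*\big)=SU,\qquad[U,\mu(f)]=O(\ep).
\end{equation}
Here $\hat\Xi$ is the $L\times N$ matrix with $\Xi$ on the diagonal. Put $G=U-1$ and $\Pi=1-\hat\Xi\hat\Xi^*$.

Call a matrix $b$ over $\mathcal R$ \emph{$t$-small} if, for every $g\in C(Y)$, the entries of $\mu(g)b$ lie in $J'_V$, where $V=\{x\in X:\dist(x,{\rm supp}\,g)<t\}$. The $t$-small elements form a closed right ideal. By Step 1, $R_2$ is $2\ep$-small. So is $R_1$, since it lies in the closed span of $R_0R_1$. Hence $G$ and $G^*$ are $2\ep$-small. Moreover $\mu(g)\Xi\Xi^*=\mu(g)\Xi\Xi^*\mu(g')$ if $g'=1$ on the $2\ep$-neighbourhood of ${\rm supp}\,g$. So $\Pi G$ and $\Pi G^*$ are $5\ep$-small.

\emph{Step 3: removing the stabilization.} Put $O_v=X\cap B(y_v,6\ep)$. Colour the indices $v$ with $c$ colours, $c$ depending only on $d$, so that sets $O_v$ of the same colour are disjoint.

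The elements $\mu(g_v)S\Pi G$ and $\mu(g_v)S\Pi G^*$ lie in $M_L(J'_{O_v})$. So they are supported under a positive sequence $(b_n)$ with $\rk b_n\to0$, and $b_n\precsim x_{O_v}$ for $\om$-almost all $n$. This gives a contractive row $t_v$ such that $t_v^*t_v$ acts as a left unit on both elements and $t_vt_v^*\in\her(x_{O_v})_\om$. Regard $t_v$ as a matrix with $c$ rows, non-zero only in the row of its colour. Put
$$
T_+=\sum_vt_v\mu(g_v).
$$
The $t_v$ have orthogonal ranges, and this remains so after multiplication by $\pi(f)$. Therefore $T_+$ is a contraction, and $T_+^*T_+$ acts as a left unit on $S\Pi G$ and $S\Pi G^*$. Also
$$
\pi(f)T_+-T_+\mu(f)=\sum_v(\pi(f)-f(y_v))t_v\mu(g_v)+\sum_vt_v\mu\big((f(y_v)-f)g_v\big)=O(\ep).
$$
Construct $T_-$ in the same way, with $1-S$ in place of $S$. Let
$$
F=\begin{pmatrix}\hat\Xi^*\\ T_+S\Pi\\ T_-(1-S)\Pi\end{pmatrix},\qquad S'=s\oplus1_c\oplus0_c.
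$$
Then $F$ is a contraction with $N+2c$ rows, $F\hat\Xi$ is the inclusion of the first $N$ coordinates, and
$$
F^*FG=G=GF^*F,\qquad FS=S'F,\qquad\pi(f)F-F\mu(f)=O(\ep).
$$
It follows that $U'=1+FGF^*$ is a unitary in $M_{N+2c}(B_\om)$ with $[U',\pi(f)]=O(\ep)$.

Put $b=\hat\Xi(r-s)\hat\Xi^*$. Then $r\oplus1_c\oplus0_c=S'+FbF^*$, and (\ref{stable}) says that $b+GS+Gb=SG$. Hence
$$
U'(S'+FbF^*)=S'+F(b+GS+Gb)F^*=S'+FSGF^*=S'U'.
$$
This is (\ref{goal}).
\end{proof}

\section{The main results}

For a determinant $\Delta$ of a unitary in $U(\Theta(\bE))$, let $\Delta_z\in\A_z$ be the function $\tau\mapsto\Delta(({\rm Tr}\otimes\tau)\circ\ev_z)$. We use the same notation for $\hat y$, where $y\in K_0(\Theta(\bE))$.

\begin{thm}\label{cube}
Let $\phi,\psi:C(X)\to A\otimes\K$ be as in \ref{setting}. Suppose that for every $\ep$ and every $\dt>0$ the unitary $\phi(u_\ep)\psi(u_\ep)^*\in U(\Theta(\bE))$ has a determinant $\Delta$ with
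\begin{equation}\label{hyp}
\|\Delta_z\|<\dt\qquad(z\in\Lambda).
\end{equation}
Then there is $v\in(A\otimes\K)_\om$ with $v^*v=\phi(1)$, $vv^*=\psi(1)$ and $v\phi(f)=\psi(f)v$ for all $f\in C(X)$.
\end{thm}

\begin{proof}
Take $k$ from Lemma \ref{match}. Put $p_t=e^{tk}pe^{-tk}$ and $\phi_t=p_t\pi$. Since $p_1-q\in\D_0$, the pair $(p_1,q)$ defines a class $\alpha\in K_0(\D_0)$. Its image in $K_0(\D)$ is $[p]-[q]$.

Fix $\ep$ and write $u=u_\ep$. The unitary $\phi_1(u)\psi(u)^*$ lies in $1+M_\infty(\Theta(\bJ))$ and represents $[u]\times\alpha$. So its class corresponds to $\beta\times\alpha$ under $K_1(\Theta(\bJ))\cong K_0(\Gamma(\bJ))$. We show that this class is zero.

Choose one factorization $\phi(u)\psi(u)^*=\prod_j\exp(2\pi ih_j)$, with determinant $\Delta$. Let $\gamma$ be the path $\prod_j\exp(2\pi ith_j)$ followed by the path $\phi_t(u)\psi(u)^*$. It runs in $1+M_\infty(\Theta(\bI))$ from $1$ to $\phi_1(u)\psi(u)^*$. So it defines a loop over $\Theta(\bQ)$. The class $c\in K_0(\Theta(\bQ))$ of this loop is mapped by the boundary map to $\pm[\phi_1(u)\psi(u)^*]$.

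We compute $\ev_z(c)$, identifying $\K\otimes E_z$ with $E_z$. Since $p_t$ commutes with $\pi$, the path $\ev_z(\gamma)$ lies over $H_\om$, where $H$ is the hereditary subalgebra generated by the entries of the $\ev_z(h_j)$ and of $\ev_z(\pi(u)-1)$. These entries belong to the Pedersen ideal. For a sequence $\tau_n\in T_z$, the first part of $\gamma$ has determinant $\lim\Delta_z(\tau_n)$. The second part has determinant zero, because $\phi_t(u)$ is a path of conjugates of $\phi(u)$. By Lemma \ref{KQ}(2), $\ev_z(c)$ is the constant sequence $\Delta_z$.

By (\ref{hyp}) there are $y_n\in K_0(\Theta(\bE))$ with $\|\Delta_z-(\hat y_n)_z\|<1/n$ for all $z$. Theorem \ref{detect}(1) gives $y\in K_0(\Theta(\bI))$ with components $y_n$. By Lemma \ref{KQ}(1), the image of $y$ in $K_0(\Theta(\bQ))$ and the class $c$ have the same value under every $\ev_z$. By Theorem \ref{detect}(2) they are equal. Hence the boundary of $c$ is zero.

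We have shown that $\beta\times\alpha=0$ for every $\ep$. Lemma \ref{quant} gives $[p]=[q]$ in $K_0(\D)$. Both projections are full by Lemma \ref{ranks}. By (Z3) and (Z5) they are equivalent in $\D$, and an implementing partial isometry is the required $v$.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a unital AH-algebra and let $A$ be a unital separable exact $\JS$-stable \CA. For unital homomorphisms $\phi,\psi:C\to A$ the following are equivalent.
\begin{enumerate}
\item $\phi$ and $\psi$ are approximately unitarily equivalent.
\item $\phi_\sharp=\psi_\sharp$, and $(\phi\otimes\id_D)^\ddag=(\psi\otimes\id_D)^\ddag$ for every separable type I \CA\ $D$.
\item For every unital separable type I \CA\ $D$ and every self-adjoint $s\in C\otimes D$, the elements $(\phi\otimes\id)(s)$ and $(\psi\otimes\id)(s)$ are approximately unitarily equivalent in $A\otimes D$.
\end{enumerate}
\end{thm}

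\begin{proof}
Clearly (1) implies (3). It implies (2) by lower semicontinuity of traces and by Lemma \ref{conj}, since unitaries of $A$ act as multipliers on every subquotient of $A\otimes D$. Let (2$'$) be condition (2) for coefficient algebras of the form $D\otimes\K$ only. It remains to show that (3) implies (2$'$) and that (2$'$) implies (1).

Assume (3). Taking $D=\C$ gives $\phi_\sharp=\psi_\sharp$. Let $F_i=M_i/N_i$ be subquotients of $C\otimes D$ and $A\otimes D$ as in \ref{inv}. Every subquotient for $D\otimes\K$ has the form $F_i\otimes\K$. Let $\mathcal T$ be the Toeplitz algebra. The exponential map of
$$
0\to F_1\otimes\K\to F_1\otimes\mathcal T\to F_1\otimes C(\T)\to0
$$
is onto $K_1(F_1\otimes\K)$, and a unitary with trivial class is a product of exponentials. Hence $U(F_1\otimes\K)$ is generated by those of its elements which have the form $\exp(2\pi is)$, with $s$ a self-adjoint matrix over $(F_1\otimes\mathcal T)^\sim$. Here functional calculus is used to place $\exp(2\pi is)-1$ in the Pedersen ideal.

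Lift such an $s$ to a self-adjoint element of $C\otimes\tilde D\otimes\mathcal T\otimes M_k$. The unitaries provided by (3) act as multipliers on $M_k(F_2\otimes\K)$. They approximately conjugate one image of $\exp(2\pi is)$ to the other. Lemma \ref{conj} now gives (2$'$).

Assume (2$'$). Every finite subset of $C$ lies approximately in the image of a unital homomorphism $\iota:C_1=PM_r(C(Y_1))P\to C$. Here $Y_1$ is a finite complex, and we may assume that $P$ vanishes nowhere. It suffices to show that $\phi\iota$ and $\psi\iota$ are unitarily equivalent in $A_\om$.

For large $l$ there is a projection $e\in M_l(C_1)$ of rank one at every point. It is full, and $eM_l(C_1)e\cong C(Y_1)$. Embed $Y_1$ in the cube $X$, with $d$ large and even. We obtain
$$
j:C(X)\to C(Y_1)\cong eM_l(C_1)e\to M_l(C)\subset C\otimes\K.
$$
Conjugate $\psi j$ by a unitary multiplier of $\K$ so that it becomes orthogonal to $\phi j$. This changes neither ideals nor traces. By Lemma \ref{conj} it does not affect (\ref{hyp}).

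Lemma \ref{subq} writes $\Theta(\bE)=M_2/N_2$ with ideals of $A\otimes\K\otimes D$, and writes $\Theta(\bC)$ as a subquotient of $C(X)\otimes D$. Let $M_1\subset C\otimes\K\otimes D$ be the intersection of the preimages of $M_2$ under $\phi\otimes\id$ and $\psi\otimes\id$. Define $N_1$ in the same way from $N_2$. Both maps $\Theta(\bC)\to\Theta(\bE)$ factor through the map $\Theta(\bC)\to M_1/N_1$ induced by $j$. So (2$'$) gives
$$
\phi j(u_\ep)\,\psi j(u_\ep)^*\in CU(\Theta(\bE)).
$$
This implies (\ref{hyp}), because $\ev_z$ maps the element $a$ of Definition \ref{CU} into the Pedersen ideal, where $\rk$ is finite.

Apply Theorem \ref{cube}, undo the conjugation, and suppress $\iota$ from the notation. We obtain $v\in M_l(A)_\om$ with $v^*v=\phi(e)$ and $vv^*=\psi(e)$, which intertwines $\phi$ and $\psi$ on $eM_l(C_1)e$. Since $e$ is full, there are columns $r_i=er_i\in M_{l,1}(C_1)$ with $\sum_ir_i^*r_i=1$. Put
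$$
w=\sum_i\psi(r_i)^*\,v\,\phi(r_i)\in A_\om.
$$
For $b\in C_1$ we have $r_ibr_{i'}^*\in eM_l(C_1)e$, and so
$$
w\phi(b)=\sum_{i,i'}\psi(r_i)^*v\,\phi(r_ibr_{i'}^*)\phi(r_{i'})=\sum_{i,i'}\psi(r_i^*r_ibr_{i'}^*)\,v\,\phi(r_{i'})=\psi(b)w.
$$
The same computation gives $w^*w=ww^*=1$. This proves (1).
\end{proof}

\section{Homotopies and isomorphisms}

When a homotopy is available, the coefficient algebras can be dropped.

\begin{df}
Let $(\phi_t)_{t\in[0,1]}$ be a point-norm continuous path of unital homomorphisms $C\to A$. It is \emph{trace-preserving} if $(\phi_t)_\sharp$ does not depend on $t$. In that case, for each ideal $M$ of $C$, the ideal $M'$ generated by $\phi_t(M)$ does not depend on $t$.

Let $N\subset M$ be ideals of $C$ and let $u\in U(\K\otimes M/N)$. For a fine partition of $[0,1]$, write $\phi_{t_i}(u)\phi_{t_{i-1}}(u)^*=\exp(2\pi ih_i)$ with $h_i$ small. The function $\sum_i\hat h_i$ on $T(\K\otimes M'/N')$ does not depend on the partition. We call it the \emph{rotation} of $u$. It is additive in $u$ and vanishes on exponentials, so it depends only on $[u]\in K_1(M/N)$. The path is \emph{without rotation} if all these functions vanish.
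\end{df}

\begin{thm}\label{htpy}
Let $C$ and $A$ be as in Theorem \ref{main}. The endpoints of a trace-preserving path of unital homomorphisms $C\to A$ without rotation are approximately unitarily equivalent.
\end{thm}

\begin{proof}
In the last part of the proof of Theorem \ref{main}, the condition on $U/CU$ served only to verify (\ref{hyp}). We verify it directly. Every $\phi_tj$ maps the system $\bC$ into the same system $\bE$. A fine partition of $[0,1]$ therefore gives a determinant $\Delta$ of $\phi_1j(u_\ep)\,\phi_0j(u_\ep)^*$.

Let $M$ and $N$ be the ideals of $C$ corresponding to the ideals of $C\otimes\K$ generated by $j(C_0(U_{|z|}))$ and $j(C_0(U_{|\partial z|}))$. Then $\Delta_z$ is the rotation of $j(\ev_z(u_\ep))$ for the subquotient $M/N$. So $\Delta_z=0$ for every $z$, and (\ref{hyp}) holds.
\end{proof}

The condition on rotation cannot be omitted. If $u\in\JS$ is a unitary whose spectral measure is Haar measure, then $e^{2\pi it}u$ defines a trace-preserving path of homomorphisms from $C(\T)$. It changes the determinant of $u$ by $t$ modulo $\Z$.

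\begin{cor}
Let $A_1$ and $A_2$ be unital $\JS$-stable AH-algebras, not necessarily simple.

{\rm(1)} An automorphism of $A_1$ is approximately inner if and only if it agrees with the identity on the invariants of Definition \ref{inv}, for all separable type I coefficient algebras.

{\rm(2)} Let $\phi:A_1\to A_2$ and $\psi:A_2\to A_1$ be unital homomorphisms. Suppose that each of $\psi\phi$ and $\phi\psi$ either agrees with the identity on these invariants, or is joined to the identity by a trace-preserving path without rotation. Then $\phi$ is approximately unitarily equivalent to an isomorphism.
\end{cor}

\begin{proof}
Part (1) is a case of Theorem \ref{main}. In (2), Theorems \ref{main} and \ref{htpy} show that both compositions are approximately inner. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ro2} gives the isomorphism.
\end{proof}

\end{document}
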